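\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\HH{\mathscr{H}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\ov{\overline}

\title[Reverse Carleson measures: a short proof]{A short proof of the reverse Carleson theorem for $\HH(b)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blandign\`eres, Fricain, Gaunard, Hartmann and Ross that describes the reverse Carleson measures for $\HH(b)$ when $b$ is non-extreme. Necessity comes from a radial limit, computed with Fatou's theorem, and sufficiency from the Cauchy--Schwarz inequality.
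\end{abstract}

\maketitle

\section{Introduction}

This note concerns the de Branges--Rovnyak space $\HH(b)$ associated with a function $b$ in the closed unit ball $H^\infty_1$ of $H^\infty$. It is the Hilbert space of analytic functions on the unit disk $\D$ with kernel
$$
k^b_\lambda(z):=\frac{1-\ov{b(\lambda)}b(z)}{1-\ov{\lambda}z},\quad \lambda,z\in\D.
$$
We would like to know which measures control its norm $\|\cdot\|_b$ from above.

Write $m$ for normalized Lebesgue measure on $\T=\partial\D$, and $M_+(\D^-)$ for the set of finite positive Borel measures on the closed disk $\D^-$. Given $\mu\in M_+(\D^-)$, let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, and let $h$ be the density of the absolutely continuous part of $\mu|\T$. Since $\mu$ may charge the circle, some care with boundary values is needed. We use the terminology of \cite{BFGHR}.

\begin{Definition}
An analytic function on $\D$ is \emph{$\mu$-admissible} when it has a non-tangential limit at $\mu$-almost every point of $\T$. The functions in $\HH(b)$ with this property form the set $\HH(b)_\mu$. We call $\mu$ a \emph{reverse Carleson measure} for $\HH(b)$ when $\HH(b)_\mu$ is dense in $\HH(b)$ and
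$$
\|f\|_b\lesssim\|f\|_\mu,\quad f\in\HH(b)_\mu,
$$
the value $+\infty$ being permitted on the right.
\end{Definition}

To each open arc $I\subset\T$ we attach the window
$$
S(I):=\Big\{\rho\xi:\ \xi\in I,\ 1-\frac{m(I)}{2}\le\rho\le1\Big\}.
$$
The result we shall prove is due to Blandign\`eres, Fricain, Gaunard, Hartmann and Ross \cite[Theorems 1.4 and 4.1]{BFGHR}.

\begin{Theorem}\label{Thm:intro}
Suppose that $\mu\in M_+(\D^-)$ and that $b$ is a $\mu$-admissible, non-extreme point of $H^\infty_1$. Each of the following conditions implies the other three:
\begin{enumerate}
\item $\mu$ is a reverse Carleson measure for $\HH(b)$;
\item $\|k^b_\lambda\|_b\lesssim\|k^b_\lambda\|_\mu$ for all $\lambda\in\D$;
\item $\int_{S(I)}(1-|b|)\,d\mu\gtrsim m(I)$ for all open arcs $I\subset\T$;
\item $\operatorname{ess\,inf}_{\T}\,(1-|b|)h>0$.
\end{enumerate}
\end{Theorem}

We recall the history briefly and refer to \cite{FHR} for a survey. The Hardy space case $b=0$ was treated by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} for Carleson measures $\mu$, and by Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} for all $\mu$. The method of \cite{HMNO} is to average the kernel inequality over thin windows. A short account of it is given in \cite{DTV}.

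The proof of the main implication $(2)\Rightarrow(4)$ in \cite{BFGHR} adapts this method. It splits $\mu$ into three parts, averages each part over a thin window, finds the limits of the resulting triple integrals with the help of a subharmonicity lemma, and then differentiates as the base of the window shrinks. Doubtsov's version for the unit ball \cite[Section 3]{Dou} has the same steps. The converse $(4)\Rightarrow(1)$ is obtained in \cite{BFGHR} from the outer function $a$ with $|a|^2=1-|b|^2$, Smirnov's theorem, and the contractive inclusion of $aH^2$ in $\HH(b)$.

The earlier work closest in spirit to ours is that of Aleman and Malman \cite[Section 4]{AM}. For a class of shift-invariant spaces that includes the non-extreme $\HH(b)$ spaces with $b(0)=0$, they use boundary limits of kernel norms to identify an essentially minimal reverse Carleson measure. Their starting point is the reverse inequality on a dense set of continuous functions, whereas $(2)$ provides it only on the kernels $k^b_\lambda$.

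Our observation is that, once $|1-\ov{b(\lambda)}b|^2$ is multiplied out, condition $(2)$ is an inequality between the Poisson integrals of the three fixed measures $\mu$, $b\mu$ and $|b|^2\mu$. Letting $\lambda$ tend radially to the circle turns it into $(4)$. The same limit gives $(3)\Rightarrow(4)$, and the converse $(4)\Rightarrow(1)$ follows directly from the definition of the norm. The window averages, the subharmonicity lemma and the function $a$ are no longer needed. Beyond the basic facts listed in the next section, the only theorem we quote is Fatou's theorem on Poisson integrals.

\section{Some background on $\HH(b)$ spaces and boundary values}

As usual, $H^2$ is identified with a subspace of $L^2(m)$, with inner product $\langle\cdot,\cdot\rangle_2$ and orthogonal projection $P_+$. Let $T_b$ be multiplication by $b$ on $H^2$, so that $T_b^*g=P_+(\ov{b}g)$, and put
$$
R:=(I-T_bT_b^*)^{1/2}.
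$$
By definition \cite{Sa}, $\HH(b)=RH^2$, and $\|Ru\|_b=\|u\|_2$ for $u\perp\ker R$. The functions $k^b_\lambda$ are the reproducing kernels of this space. Hence their linear span is dense, and
\begin{equation}\label{eq:kernel}
\|k^b_\lambda\|_b^2=k^b_\lambda(\lambda)=\frac{1-|b(\lambda)|^2}{1-|\lambda|^2}.
\end{equation}

We extend every analytic function on $\D$ to a Borel function on $\D^-$, using the radial limit where it exists and the value $0$ elsewhere. For a $\mu$-admissible function this agrees $\mu$-almost everywhere with the non-tangential limit. In particular,
$$
w:=1-|b|^2
$$
is a Borel function from $\D^-$ to $[0,1]$. The function $b$ is non-extreme exactly when $\log(1-|b|)\in L^1(m)$ \cite{dLR}. All we need from this is that $w>0$ $m$-almost everywhere on $\T$.

For $\lambda\in\D$ and $z\in\D^-$, set
$$
p_\lambda(z):=\frac{1-|\lambda|^2}{|1-\ov{\lambda}z|^2}.
$$
On $\T$ this is the Poisson kernel. \emph{Fatou's theorem} \cite[Theorem 11.24]{Ru} states that if $\tau$ is a complex Borel measure on $\T$ whose absolutely continuous part is $g\,dm$, then
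\begin{equation}\label{eq:Fatou}
\lim_{r\to1^-}\int_\T p_{r\zeta}\,d\tau=g(\zeta)\quad\text{for $m$-almost every }\zeta\in\T.
\end{equation}

\section{A first estimate for the norm}

The next inequality is a known consequence of the contractive inclusion of $aH^2$ in $\HH(b)$ \cite{Sa}. We derive it directly, by the duality argument familiar from Douglas' range inclusion lemma \cite{Dg}.

\begin{Proposition}\label{Prop:norm}
If $b\in H^\infty_1$ is non-extreme, then
$$
\|f\|_b^2\le\int_\T\frac{|f|^2}{w}\,dm,\quad f\in\HH(b).
$$
\end{Proposition}

\begin{proof}
We may assume that the integral is finite, say equal to $M^2$ with $M\ge0$. Write $f=Ru$ with $u\perp\ker R$. For every $g\in H^2$,
$$
\|Rg\|_2^2=\|g\|_2^2-\|P_+(\ov{b}g)\|_2^2\ge\int_\T w|g|^2\,dm,
$$
and so, by the Cauchy--Schwarz inequality,
$$
|\langle u,Rg\rangle_2|=|\langle f,g\rangle_2|\le M\Big(\int_\T w|g|^2\,dm\Big)^{1/2}\le M\|Rg\|_2.
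$$
Since $R$ is self-adjoint, $u$ lies in the closure of its range. Letting $Rg\to u$ gives $\|f\|_b=\|u\|_2\le M$.
\end{proof}

\section{The proof of the reverse Carleson theorem}

Because $1-|b|\le w\le2(1-|b|)$, Theorem \ref{Thm:intro} is contained in the following statement, which also keeps track of the constants.

\begin{Theorem}\label{Thm:main}
Suppose that $\mu\in M_+(\D^-)$ and that $b$ is a $\mu$-admissible, non-extreme point of $H^\infty_1$. For $c>0$, consider the conditions:
\begin{enumerate}
\item $\HH(b)_\mu$ is dense in $\HH(b)$, and $c\|f\|_b^2\le\|f\|_\mu^2$ for all $f\in\HH(b)_\mu$;
\item $c\|k^b_\lambda\|_b^2\le\|k^b_\lambda\|_\mu^2$ for all $\lambda\in\D$;
\item $\int_{S(I)}w\,d\mu\ge c\,m(I)$ for all open arcs $I\subset\T$;
\item $wh\ge c$ $m$-almost everywhere on $\T$.
\end{enumerate}
Then $(1)$, $(2)$ and $(4)$ are equivalent and imply $(3)$. Conversely, $(3)$ implies $(4)$ with $c/25$ in place of $c$.
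\end{Theorem}

We first note that \eqref{eq:Fatou} is unaffected by mass inside the disk, at least along a sequence of radii. This is a form of the balayage phenomenon found in \cite{HMNO}. The circular mean computed in the proof is also used, for a different purpose, in \cite[Proposition 3.1]{BFGHR}.

\begin{Lemma}\label{Lem:limit}
Given $\mu\in M_+(\D^-)$, there is a sequence $r_n\to1^-$ such that, for each bounded Borel function $\varphi$ on $\D^-$,
$$
\lim_{n\to\infty}\int_{\D^-}p_{r_n\zeta}\,\varphi\,d\mu=\varphi(\zeta)h(\zeta)\quad\text{for $m$-almost every }\zeta\in\T.
$$
\end{Lemma}

\begin{proof}
Put $v_r(\zeta):=\int_\D p_{r\zeta}\,d\mu$. By Tonelli's theorem and Parseval's identity for the geometric series,
$$
\int_\T v_r\,dm=\int_\D\frac{1-r^2}{1-r^2|z|^2}\,d\mu(z).
$$
The last integrand is at most $1$ and tends to $0$ on $\D$ as $r\to1^-$. Thus $v_r\to0$ in $L^1(m)$, and we can choose $r_n\to1^-$ with $v_{r_n}\to0$ almost everywhere. The contribution of $\D$ to the integral in the lemma has modulus at most $v_{r_n}(\zeta)\sup|\varphi|$, so it tends to $0$ almost everywhere. The contribution of $\T$ tends to $\varphi(\zeta)h(\zeta)$ almost everywhere by \eqref{eq:Fatou}, since the absolutely continuous part of $\varphi\,d\mu|\T$ is $\varphi h\,dm$.
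\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We establish the cycle $(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(1)$ and then compare $(3)$ with $(4)$. As $b$ is $\mu$-admissible, so is every $k^b_\lambda$. This shows that $\HH(b)_\mu$ is dense and that $(1)\Rightarrow(2)$.

\smallskip
$(2)\Rightarrow(4)$. Multiply $(2)$ by $1-|\lambda|^2$, use \eqref{eq:kernel}, and expand the square. With all integrals taken over $\D^-$, we get
\begin{align*}
c\,(1-|b(\lambda)|^2)&\le\int p_\lambda\,|1-\ov{b(\lambda)}\,b|^2\,d\mu\\
&=\int p_\lambda\,d\mu-2\operatorname{Re}\Big(\ov{b(\lambda)}\int p_\lambda\,b\,d\mu\Big)+|b(\lambda)|^2\int p_\lambda\,|b|^2\,d\mu.
\end{align*}
Take $\lambda=r_n\zeta$ and let $n\to\infty$. For almost every $\zeta$ we have $b(r_n\zeta)\to b(\zeta)$, and Lemma \ref{Lem:limit} with $\varphi=1$, $b$, $|b|^2$ gives the limits of the three integrals. Hence
\begin{equation}\label{eq:key}
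c\,w\le(1-2|b|^2+|b|^4)\,h=w^2h\quad\text{$m$-almost everywhere on }\T.
\end{equation}
Dividing by $w>0$ yields $(4)$.

\smallskip
$(4)\Rightarrow(1)$. For $f\in\HH(b)_\mu$, Proposition \ref{Prop:norm} gives
$$
c\|f\|_b^2\le\int_\T|f|^2\,\frac{c}{w}\,dm\le\int_\T|f|^2h\,dm\le\|f\|_\mu^2.
$$

\smallskip
$(4)\Rightarrow(3)$. Since $I\subset S(I)$, we have $\int_{S(I)}w\,d\mu\ge\int_Iwh\,dm\ge c\,m(I)$.

\smallskip
$(3)\Rightarrow(4)$, with constant $c/25$. We use the standard lower bound for the Poisson kernel on a window. Let $\zeta\in\T$ and $0<r<1$, and let $I$ be the open arc centered at $\zeta$ with $m(I)=1-r$. If $z=\rho\xi\in S(I)$, then
$$
|1-r\ov{\zeta}z|\le|\zeta-\xi|+(1-r)+(1-\rho)\le\big(\pi+\tfrac32\big)m(I)\le5\,m(I).
$$
As $1-r^2\ge m(I)$, it follows that
$$
\int_{\D^-}p_{r\zeta}\,w\,d\mu\ge\frac{1}{25\,m(I)}\int_{S(I)}w\,d\mu\ge\frac{c}{25}.
$$
Lemma \ref{Lem:limit} with $\varphi=w$ now gives $wh\ge c/25$ almost everywhere.
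\end{proof}

\begin{Remark}
The theorem shows that testing on kernels loses nothing in the constant:
$$
\inf_{0\ne f\in\HH(b)_\mu}\frac{\|f\|_\mu^2}{\|f\|_b^2}
=\inf_{\lambda\in\D}\frac{\|k^b_\lambda\|_\mu^2}{\|k^b_\lambda\|_b^2}
=\operatorname*{ess\,inf}_{\T}\,(1-|b|^2)h.
$$
\end{Remark}

\section{Final remark}

The derivation of \eqref{eq:key} from $(2)$ made no use of the assumption that $b$ is non-extreme. It therefore also proves \cite[Theorem 1.5]{BFGHR}: if $b\in H^\infty_1$ is any $\mu$-admissible function and $\mu$ is a reverse Carleson measure for $\HH(b)$, then
$$
1-|b|^2\lesssim(1-|b|^2)^2\,h\quad\text{$m$-almost everywhere on }\T.
$$

\begin{thebibliography}{10}

\bibitem{AM}
A.~Aleman and B.~Malman.
\newblock Hilbert spaces of analytic functions with a contractive backward shift.
\newblock {\em J. Funct. Anal.}, 277:157--199, 2019. arXiv:1805.11842.

\bibitem{BFGHR}
A.~Blandign\`eres, E.~Fricain, F.~Gaunard, A.~Hartmann, and W.~T. Ross.
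\newblock Direct and reverse Carleson measures for $\HH(b)$ spaces.
\newblock {\em Indiana Univ. Math. J.}, 64(4):1027--1057, 2015. Statement numbers refer to arXiv:1308.1574.

\bibitem{dLR}
K.~de~Leeuw and W.~Rudin.
\newblock Extreme points and extremum problems in $H_1$.
\newblock {\em Pacific J. Math.}, 8:467--485, 1958.

\bibitem{Dou}
E.~Doubtsov.
\newblock Reverse Carleson measures for Hardy spaces in the unit ball.
\newblock {\em Zap. Nauchn. Sem. POMI}, 527:54--70, 2023. arXiv:2308.14860.

\bibitem{DTV}
E.~Doubtsov, A.~Tselishchev, and I.~Vasilyev.
\newblock Reverse Carleson measures for spaces of analytic functions.
\newblock arXiv:2412.02354.

\bibitem{Dg}
R.~G. Douglas.
\newblock On majorization, factorization, and range inclusion of operators on Hilbert space.
\newblock {\em Proc. Amer. Math. Soc.}, 17:413--415, 1966.

\bibitem{FHR}
E.~Fricain, A.~Hartmann, and W.~T. Ross.
\newblock A survey on reverse Carleson measures.
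\newblock arXiv:1601.00226.

\bibitem{HMNO}
A.~Hartmann, X.~Massaneda, A.~Nicolau, and J.~Ortega-Cerd\`a.
\newblock Reverse Carleson measures in Hardy spaces.
\newblock {\em Collect. Math.}, 65(3):357--365, 2014.

\bibitem{LLQR}
P.~Lef\`evre, D.~Li, H.~Queff\'elec, and L.~Rodr\'iguez-Piazza.
\newblock Some revisited results about composition operators on Hardy spaces.
\newblock {\em Rev. Mat. Iberoam.}, 28(1):57--76, 2012.

\bibitem{Ru}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, New York, third edition, 1987.

\bibitem{Sa}
D.~Sarason.
\newblock {\em Sub-Hardy Hilbert spaces in the unit disk}.
\newblock John Wiley \& Sons, New York, 1994.

\end{thebibliography}

\end{document}
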